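\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\check K}
\newcommand{\cs}{\check\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Uniqueness of Differential Twisted K-theory and Applications}
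\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that differential twisted K-theory is determined by its exact sequences, up to a unique natural isomorphism. This holds in both degrees and for torsion and non-torsion twistings. No product or integration map is assumed, although without one the untwisted statement is false in odd degree. We construct the theory by descent from ordinary differential K-theory, and deduce a Riemann-Roch theorem at the level of differential forms for fibre bundles with arbitrary twisting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Differential K-theory has been constructed from homotopy theory \cite{HS}, from geometric families \cite{BS1} and from vector bundles with connection \cite{FL}. One can pass between these constructions by the uniqueness theorem of Bunke and Schick \cite{BS2}. In even degree the theory is determined by its exact sequences. In odd degree one must also supply an integration map over the circle, and without it there are infinitely many non-isomorphic theories \cite[Theorem 6.2]{BS2}. In this paper we settle the corresponding question for twisted K-theory.

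Throughout, manifolds are smooth and compact, with corners allowed, and degrees are taken modulo $2$. We write $G=PU(\cH)$ for the projective unitary group of a separable infinite dimensional Hilbert space. A \emph{twisting} $\cs=(P,\theta,\omega)$ on $X$ is a principal $G$-bundle $\pi:P\to X$ with a connection $\theta$ and a curving $\omega$ on its lifting bundle gerbe $\cG$. Its curvature is a closed $3$-form $H$, and we put $d_H=d-H$.

Carey, Mickelsson and Wang \cite{CMW} attached differential twisted K-groups to such data. These groups are meant to classify Ramond-Ramond fields in the presence of a B-field, so one would like them to be independent of the construction. Theorems 3.6 and 3.7 of \cite{CMW} place them in exact sequences
\begin{equation}\label{eq:axiom}
K^{n-1}(X,P)\xrightarrow{\ Ch\ }\frac{\Omega^{n-1}(X)}{\im d_H}\xrightarrow{\ a\ }F(X,\cs)\xrightarrow{\ I\ }K^n(X,P)\longrightarrow 0,
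\end{equation}
where $F$ is the differential group, and provide a compatible curvature map $R$ to $d_H$-closed forms. The sequences are said there to characterize the theory, but no uniqueness statement is proved.

Other constructions were later given by Bunke and Nikolaus \cite{BN}, Park \cite{Park}, Gorokhovsky and Lott \cite{GL}, and Han and Li \cite{HL}. Axioms appear in \cite{KV}, \cite[Section 7]{BS3} and \cite{HL}. Park asks how his model is related to that of \cite{BN}, and an axiomatic characterization of the model of \cite{GL} is among the problems listed there. The uniqueness result in \cite{BN} concerns differential refinements of a twist within that construction. We know of no earlier uniqueness theorem for the groups themselves.

\begin{theorem}\label{thm:main}
In each degree $n\in\ZZ/2$, a differential extension of twisted K-theory (Definition \ref{def:ext}) exists and is unique up to a unique natural isomorphism. Uniqueness also holds for theories defined only on a class of bundles closed under pull-back, such as those with torsion Dixmier-Douady class. The extension is
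\[
\cK^n(X,\cs)=\bigl\{x\in\cK^n(P)\ :\ \pi_2^*x=[\cG,\theta]\cdot\pi_1^*x\ \text{ on }P\times_XP\bigr\}.
\]
Here $\cK^n$ on the right is ordinary differential K-theory, and a class on $P$ means a natural family of classes on the manifolds mapping to $P$.
\end{theorem}

Thus in odd degree the twisted theory is more rigid than the untwisted one. The reason is that line bundles act as automorphisms of the trivial gerbe, and the action of the Hopf bundle on $S^2$ excludes every exotic group law.

Section 3 proves Theorem \ref{thm:main}. The approximation of classifying spaces by manifolds, and the parity argument for trivial bundles in degree zero, are taken from \cite{BS2}. The passage from trivial to arbitrary bundles rests on Khorami's universal coefficient theorem \cite{Kho}. The formula for $\cK^n(X,\cs)$ imitates the bundle gerbe modules of \cite{BCMMS}, except that an equation replaces the isomorphism and no cocycle condition is needed.

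In Section 4 we lift the twisted Riemann-Roch theorem of \cite{CMW,CW2} from cohomology to differential forms, for fibre bundles with oriented fibres. Embeddings are not treated. In Section 5 we compare the existing models and prove that the product is unique. We also classify the untwisted odd theories and show that exactly one of them can be twisted. We do not consider equivariant, graded or higher twistings.

\section{Preliminary notions}

\subsection{Twisted K-theory and K-homology}

With the norm topology, $G$ is a Banach Lie group and a $K(\ZZ,2)$. A \emph{bundle} will mean a smooth principal $G$-bundle $\pi:P\to X$ over a manifold. Let $K^n(X,P)$ be its twisted K-group \cite{AS1}. Let $K_n(X,P)$ be the twisted K-homology, that is, the homotopy of the $K$-module spectrum $P_+\wedge_GK$ whose $K$-linear dual gives $K^*(X,P)$ \cite{ABG,Kho}. These groups are finitely generated and functorial for bundle maps. We omit $P$ when it is the product bundle.

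Put $T^n(X,P)=K^n(X,P)\otimes\RR/\ZZ$, a compact torus. The universal coefficient theorem for $K$-modules \cite[IV.4.1]{EKMM} gives natural isomorphisms
\begin{equation}\label{eq:uct}
\begin{gathered}
\Tors K^n\cong\Hom(\Tors K_{n-1},\QQ/\ZZ),\\
(K^n/\Tors)\otimes A\cong\Hom(K_n/\Tors,A)\qquad(A=\ZZ,\ \RR,\ \RR/\ZZ).
\end{gathered}
\end{equation}

A smooth map $u:M\to P$ is the same thing as a bundle map $M\times G\to P$, so it induces $u^*:K^n(X,P)\to K^n(M)$. For $g:M\to G$ we have
\[
(ug)^*\xi=L_g\cdot u^*\xi,\qquad L_g=g^*L,
\]
where $L$ is a line bundle generating $H^2(G,\ZZ)$.

Let $\Lambda=K_0(G)$ be the Pontrjagin ring; the group $K_1(G)$ is zero. Sending $z$ to the function $k\mapsto\langle L^k,z\rangle$ identifies $\Lambda$ with the ring of integer-valued polynomials in $\QQ[t]$. The coproduct of $t$ is $t\otimes1+1\otimes t$. Let $\chi(z)=\langle L,z\rangle$ be evaluation at $t=1$. We regard $\ZZ$, $\FF_p$ and $\RR/\ZZ$ as $\Lambda$-modules through $\chi$, and write $N_\chi=N\otimes_\Lambda\ZZ$. The action of $G$ on $P$ makes $K_n(P)$ a $\Lambda$-module.

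\begin{theorem}[Khorami \cite{Kho}]\label{thm:kho}
The natural map $K_n(P)\to K_n(X,P)$ induces an isomorphism $K_n(P)_\chi\cong K_n(X,P)$.
\end{theorem}

\subsection{Geometry of bundle gerbes}

Let $\cs=(P,\theta,\omega)$ be a twisting \cite{Mur,CMW}. If $u,u':M\to P$ satisfy $\pi u=\pi u'$, then $\cG$ pulls back to a Hermitian line bundle with connection $\cG_{u,u'}$ on $M$. The gerbe product gives a connection-preserving isomorphism $\cG_{u,u'}\otimes\cG_{u',u''}\cong\cG_{u,u''}$. We normalize all forms to be real, and fix signs so that $\cG_{u,ug}$ has underlying line bundle $L_g$ and
\begin{equation}\label{eq:curving}
c_1(\cG_{u,u'})=u^*\omega-u'^*\omega,\qquad d\omega=\pi^*H.
\end{equation}
For a form $\eta$ on $X$ put
\[
\eta_u=e^{-u^*\omega}\wedge(\pi u)^*\eta,\qquad\text{so that}\qquad(d_H\eta)_u=d(\eta_u).
\]
The twisted Chern character $Ch:K^n(X,P)\to H^n(X,d_H)$ \cite{AS2,BCMMS,CMW} is natural, becomes an isomorphism after tensoring with $\RR$, and satisfies $Ch(\xi)_u=ch(u^*\xi)$. By Theorem \ref{thm:descent} below, the last formula determines it.

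Two twistings on the same bundle differ by $(\delta A,\,dA+\pi^*B)$, up to normalization, where $A$ is a $1$-form on $P$ and $B$ is a $2$-form on $X$ \cite{Mur}. Multiplying $A$ and $B$ by cut-off functions on $X$, we see that twistings can be \emph{patched}: a twisting given near a closed subset of $X$ agrees near that subset with a global one.

A \emph{morphism} of manifolds with twistings is a bundle map preserving $\theta$ and $\omega$. Let $\cS$ be a class of bundles which contains the trivial ones and is closed under pull-back.

\begin{definition}\label{def:ext}
A \emph{differential extension} of degree $n$ on $\cS$ is a contravariant functor $F$ from the pairs $(X,\cs)$ with bundle in $\cS$ to abelian groups, together with natural homomorphisms $I$, $a$ and $R:F(X,\cs)\to\Omega^n(X)$. We require that \eqref{eq:axiom} be exact, that $R\circ a=d_H$, and that $R(x)$ be a $d_H$-closed form representing $Ch(I(x))$. An \emph{isomorphism} of extensions is a natural isomorphism of groups commuting with $I$, $R$ and $a$.
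\end{definition}

The map $a\circ Ch$ identifies $T^{n-1}(X,P)$ with $\ker I\cap\ker R$, and we regard it as this subgroup. We do not require $F$ to be functorial for stable isomorphisms of gerbes \cite{MS}, nor to come with maps for changes of curving.

Ordinary differential K-theory is denoted by $\cK^*(M)$. It is a ring, it satisfies the untwisted form of Definition \ref{def:ext}, and $y\cdot a(\eta)=a(R(y)\wedge\eta)$ for $y$ even. Hermitian line bundles with connection define classes in $\cK^0(M)$, compatibly with tensor products and with curvature $e^{c_1}$. The models of \cite{HS} and \cite{BS1} for this theory are isomorphic \cite{BS2}.

\subsection{Natural operations}\label{sec:op}

Let $Z$ be weakly equivalent to a countable CW complex. Thickening finite subcomplexes gives manifolds $M_1\to M_2\to\cdots\to Z$ with $[M,Z]=\varinjlim[M,M_j]$ and $K_*(Z)=\varinjlim K_*(M_j)$ (cf.\ \cite[Section 2]{BS2}). By the Yoneda lemma, the natural transformations from $[-,Z]$ to a homotopy invariant functor $E$ are the elements of $\varprojlim E(M_j)$.

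In particular, natural operations $[M,Z]\to T^n(M)$ correspond to homomorphisms $K_n(Z)/\Tors\to\RR/\ZZ$. We call this homomorphism the \emph{functional} of the operation and denote both by the same letter. There is a similar correspondence for each functor in \eqref{eq:uct}. When $Z$ is a Banach manifold, such as $P$ or $P\times G$, it is enough to give the operation naturally on smooth maps, since homotopy invariance is then automatic.

Let $Z_0=\ZZ\times BU$ and $Z_1=U$, so that $K^n(M)=[M,Z_n]$. The group $K_*(Z_0)$ is free and even. The Pontrjagin ring of $U$ is an exterior algebra
\[
K_*(U)={\textstyle\bigwedge}V
\]
on a free abelian group $V$ of odd elements, of countably infinite rank. This follows from \cite{Hod} by dualizing for each $U(r)$ and passing to the limit. Let $\eps:K_*(U)\to\ZZ$ be the augmentation.

\begin{lemma}\label{lem:vanish}
Let $W$ be as $Z$ above, with $K_*(W)$ free. Let $h:[M,W]\times K^n(M)\to T^r(M)$ be natural, and additive in the second variable. Then its functional vanishes on $K_{r-n+1}(W)\otimes K_{n-1}(Z_n)$. In particular $h=0$ if $r=n-1$ and $W$ is a point or $G$.
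\end{lemma}

\begin{proof}
For $n=0$ we have $K_1(Z_0)=0$. For $n=1$, additivity says that
\[
h(w\otimes\alpha\beta)=\eps(\beta)\,h(w\otimes\alpha)+\eps(\alpha)\,h(w\otimes\beta).
\]
Hence $h(w\otimes-)$ kills $1$ and all products of two elements of $\ker\eps$. These span the even part of $\bigwedge V$. The last assertion follows because $K_1(W)=0$ in those cases.
\end{proof}

\section{Differential twisted K-theory}

\subsection{Descent for twisted K-theory}

We first show that Theorem \ref{thm:kho} holds separately for the torsion subgroup and the torsion-free quotient.

\begin{lemma}\label{lem:tor}
Let $N=K_n(P)/\Tors$. Then $N_\chi$ is torsion free and $\Tor_1^\Lambda(N,\ZZ)=0$. Consequently
\[
(\Tors K_n(P))_\chi\cong\Tors K_n(X,P),\qquad N_\chi\cong K_n(X,P)/\Tors.
\]
\end{lemma}

\begin{proof}
Let $p$ be a prime. By Mahler's theorem, $\Lambda/p$ is the ring of locally constant $\FF_p$-valued functions on the $p$-adic integers. Evaluation at $1$ is a filtered colimit of projections onto direct factors, so $\FF_p$ is flat over $\Lambda/p$.

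Since $N$ and $\Lambda$ are torsion free, a free $\Lambda$-resolution of $N$ reduces to a free $\Lambda/p$-resolution of $N/p$. Therefore $\Tor_i^\Lambda(N,\FF_p)=0$ for $i>0$. The sequence $0\to\ZZ\to\ZZ\to\FF_p\to0$ now shows that $p$ acts injectively on $N_\chi$ and bijectively on $\Tor_1^\Lambda(N,\ZZ)$. As this holds for all $p$,
\[
\Tor_1^\Lambda(N,\ZZ)=\Tor_1^{\QQ[t]}(N\otimes\QQ,\QQ)=\ker\bigl(t-1:N\otimes\QQ\to N\otimes\QQ\bigr).
\]
The Chern character identifies $N\otimes\QQ$ with $\bigoplus_jH_{n+2j}(P,\QQ)$, and $t$ with a generator of $H_2(G,\QQ)$. So $t$ raises degree by two, and $t-1$ is injective.

It follows that $0\to(\Tors K_n(P))_\chi\to K_n(P)_\chi\to N_\chi\to0$ is exact. Its first term is torsion and its last is torsion free. Now apply Theorem \ref{thm:kho}.
\end{proof}

Let $E$ be a contravariant functor on bundles. Define $E^\sharp(X,P)$ to be the group of families $e_u\in E(M)$, indexed by all smooth maps $u:M\to P$, such that
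\[
e_{u\circ f}=f^*e_u,\qquad e_{ug}=g^*e_u
\]
for all $f:M'\to M$ and $g:M\to G$. Here $g$ is viewed as an automorphism of $M\times G$. Pull-back defines a map $E\to E^\sharp$.

\begin{theorem}\label{thm:descent}
The map $E(X,P)\to E^\sharp(X,P)$ is an isomorphism for $E=K^n$, $K^n\otimes\RR$ and $T^n$.
\end{theorem}

\begin{proof}
First let $E=\Hom(\Phi K_r,A)$ be one of the functors in \eqref{eq:uct}, where $\Phi$ takes the torsion subgroup or the torsion-free quotient. A family satisfying the first condition is a homomorphism $e:\Phi K_r(P)\to A$.

The two sides of the second condition are natural in $(u,g):M\to P\times G$. Their functionals on $\Phi K_r(P\times G)=\Phi K_r(P)\otimes\Lambda$ send $m\otimes z$ to $e(mz)$ and $\chi(z)e(m)$ respectively. Hence $E^\sharp(X,P)=\Hom((\Phi K_r(P))_\chi,A)$, which is $E(X,P)$ by Lemma \ref{lem:tor}.

This covers $K^n\otimes\RR$, $T^n$, $\Tors K^n$ and $K^n/\Tors$. The operation $\sharp$ is left exact, so the five lemma gives the result for $K^n$.
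\end{proof}

\subsection{The geometric model}

\begin{definition}\label{def:model}
The group $\cK^n(X,\cs)$ consists of the families $x_u\in\cK^n(M)$, indexed by smooth maps $u:M\to P$, such that
\[
x_{u\circ f}=f^*x_u,\qquad x_{u'}=[\cG_{u,u'}]\cdot x_u\quad\text{whenever }\pi u=\pi u'.
\]
\end{definition}

This is the group in Theorem \ref{thm:main}. It is a module over $\cK^0(X)$, and is functorial for morphisms of twistings. The structure maps are defined by
\[
u^*I(x)=I(x_u),\qquad R(x)_u=R(x_u),\qquad a(\eta)_u=a(\eta_u).
\]
The first formula defines $I(x)$ by Theorem \ref{thm:descent}. By \eqref{eq:curving}, the form $e^{u^*\omega}R(x_u)$ depends only on $\pi u$. Local sections of $P$ therefore give forms which glue to a unique $R(x)$ satisfying the second formula, and $d_HR(x)=0$. Equation \eqref{eq:curving} also shows that the third formula defines an element of $\cK^n(X,\cs)$.

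\begin{theorem}\label{thm:exist}
The functor $\cK^n$ is a differential extension on the class of all bundles.
\end{theorem}

\begin{proof}
The identities $R\circ a=d_H$ and $[R(x)]=Ch(I(x))$ hold after pull-back along every $u$. Hence they hold on $X$, the second by Theorem \ref{thm:descent}. In the same way $I\circ a=0$ and $a\circ Ch=0$.

If $a(\eta)=0$, then $\eta$ is $d_H$-closed and its class in $T^{n-1}(X,P)$ is killed by every $u^*$. By Theorem \ref{thm:descent} that class is zero, so $[\eta]\in\im Ch$.

If $I(x)=0$, then $R(x)=d_H\eta$ for some $\eta$. The components of $x-a(\eta)$ form an element of $(T^{n-1})^\sharp(X,P)=T^{n-1}(X,P)$. Thus $x\in\im a$.

It remains to lift a class $\xi\in K^n(X,P)$. Choose a $d_H$-closed form $\rho$ representing $Ch(\xi)$. We first find classes $y_u\in\cK^n(M)$, natural in $M$, with $I(y_u)=u^*\xi$ and $R(y_u)=\rho_u$.

In the model of \cite{HS}, a class is represented by a map $\kappa$ to $Z_n$, a smooth singular real cochain $c$ and a closed form $\rho'$, with $\delta c=\rho'-\kappa^*\iota$. Here $\iota$ is a fixed cocycle for the universal Chern character. Let $\kappa:P\to Z_n$ come from an equivariant Fredholm family representing $\xi$, and let $\rho'=e^{-\omega}\pi^*\rho$. The cocycles $\rho'$ and $\kappa^*\iota$ become cohomologous on every manifold mapping to $P$. They are therefore cohomologous on $P$ in each degree, so a cochain $c$ exists on $P$. Define $y_u$ by pulling back $(\kappa,c,\rho')$.

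We now correct $y$ so that it satisfies the second condition of Definition \ref{def:model}. The defect
\[
\Delta(u,g)=y_{ug}-[\cG_{u,ug}]\cdot y_u
\]
is killed by $I$ and $R$. It is thus a natural operation on maps to $P\times G$ with values in $T^{n-1}$. The gerbe product gives
\[
\Delta(u,1)=0,\qquad\Delta(u,gg')=\Delta(ug,g')+L_{g'}\cdot\Delta(u,g).
\]
Put $N=K_{n-1}(P)/\Tors$. The functional $\Delta:N\otimes\Lambda\to\RR/\ZZ$ then satisfies $\Delta(m\otimes1)=0$ and
\[
\Delta(m\otimes zz')=\Delta(mz\otimes z')+\chi(z')\Delta(m\otimes z).
\]
So the rule $(m,r)z=(mz,\ \chi(z)r+\Delta(m\otimes z))$ makes $N\oplus\RR/\ZZ$ an extension of $\Lambda$-modules. Since $\RR/\ZZ$ is an injective abelian group, Lemma \ref{lem:tor} gives
\[
\Ext^1_\Lambda(N,\RR/\ZZ)=\Hom(\Tor_1^\Lambda(N,\ZZ),\RR/\ZZ)=0.
\]
A splitting is a homomorphism $b:N\to\RR/\ZZ$ with $b(mz)-\chi(z)b(m)=\Delta(m\otimes z)$. Equivalently, it is a natural family $b_u\in T^{n-1}(M)$ with $b_{ug}-L_g\cdot b_u=\Delta(u,g)$. Then $x_u=y_u-b_u$ defines an element $x\in\cK^n(X,\cs)$ with $I(x)=\xi$.
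\end{proof}

\begin{remark}\label{rem:stable}
Each $u$ trivializes the pull-back of the gerbe with its connection. Every trivialization with connection is obtained from one of these by tensoring with a line bundle with connection. So $x$ may equally be described as a rule assigning a class in $\cK^n(M)$ to each map $M\to X$ with such a trivialization, naturally in $M$ and equivariantly for line bundles with connection.

This description makes sense for any bundle gerbe, and shows that $\cK^n$ is functorial for connection-preserving stable isomorphisms. The curving enters only through $R$ and $a$. Adding a $2$-form $B$ to it multiplies $R$ by $e^B$.
\end{remark}

\subsection{Uniqueness}

We shall reduce uniqueness to the splitting of an exact sequence of functors
\begin{equation}\label{eq:D}
0\longrightarrow T^{n-1}\longrightarrow D\longrightarrow K^n\longrightarrow0.
\end{equation}

Suppose first that \eqref{eq:D} is given on manifolds, with no twisting. By the five lemma $D$ is homotopy invariant. Approximate $Z_n$ by manifolds $M_j$. The preimage in $D(M_j)$ of the tautological class is a torsor under the torus $T^{n-1}(M_j)$, and the transition maps are continuous. By compactness the inverse limit is non-empty.

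Hence there is a natural section $s_0:K^n\to D$, which need not be additive. Subtracting $s_0(0)$, we may assume that $s_0(0)=0$. Put
\begin{equation}\label{eq:c}
c(\xi,\xi')=s_0(\xi)+s_0(\xi')-s_0(\xi+\xi')\in T^{n-1}(M).
\end{equation}
If $n=0$, then $c=0$, because $K_1(Z_0\times Z_0)=0$.

If $n=1$, then $c$ is a functional on the even part of $K_*(U)\otimes K_*(U)$, which we extend by zero to the odd part. The operation \eqref{eq:c} is a normalized symmetric $2$-cocycle, so $c(\alpha\otimes1)=0$ and
\begin{align}
c(\alpha\otimes\beta)&=(-1)^{|\alpha||\beta|}\,c(\beta\otimes\alpha),\label{eq:sym}\\
\eps(\gamma)\,c(\alpha\otimes\beta)+c(\alpha\beta\otimes\gamma)&=\eps(\alpha)\,c(\beta\otimes\gamma)+c(\alpha\otimes\beta\gamma).\label{eq:coc}
\end{align}
Define $\nu_D(v)=c(v\otimes v)$ for $v\in V$.

\begin{lemma}\label{lem:nu}
For $n=1$, the map $\nu_D$ is a homomorphism $V\to\frac12\ZZ/\ZZ$ independent of $s_0$. The sequence \eqref{eq:D} has a natural additive section if and only if $\nu_D=0$.
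\end{lemma}

\begin{proof}
By \eqref{eq:sym}, $\nu_D$ is additive and $2\nu_D=0$. Adding an operation $b$ to $s_0$ changes $c(\alpha\otimes\beta)$ by
\begin{equation}\label{eq:cob}
\eps(\beta)b(\alpha)+\eps(\alpha)b(\beta)-b(\alpha\beta).
\end{equation}
This vanishes for $\alpha=\beta=v$, since $\eps(v)=0$ and $v^2=0$. So $\nu_D$ is independent of $s_0$, and it is zero if an additive section exists.

Conversely, suppose that $\nu_D=0$. Give $K_*(U)\oplus\RR/\ZZ$, with $\RR/\ZZ$ in even degree, the product
\[
(\alpha,r)(\beta,r')=\bigl(\alpha\beta,\ \eps(\alpha)r'+\eps(\beta)r+c(\alpha\otimes\beta)\bigr).
\]
This is a $\ZZ/2$-graded ring with unit $(1,0)$, and it is associative by \eqref{eq:coc}. For every $v\in V$ we have $(v,0)^2=0$. By the universal property of $\bigwedge V$, the map $v\mapsto(v,0)$ extends to a graded ring homomorphism $\alpha\mapsto(\alpha,b(\alpha))$. Multiplicativity says that \eqref{eq:cob} equals $-c(\alpha\otimes\beta)$. Hence $s_0+b$ is additive.
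\end{proof}

\begin{proposition}\label{prop:split}
Let \eqref{eq:D} be an exact sequence of functors on the bundles in $\cS$ and their bundle maps. Then it has exactly one natural additive section.
\end{proposition}

\begin{proof}
We begin with the product bundles $M\times G$, and choose $s_0$ as above. For $g:M\to G$ put
\[
h(g,\xi)=g^*s_0(\xi)-s_0(L_g\xi)\in T^{n-1}(M).
\]
This is a natural operation on maps to $G\times Z_n$.

We claim that $\nu_D=0$ when $n=1$. Applying the homomorphism $g^*$ to \eqref{eq:c} gives
\begin{equation}\label{eq:key}
L_g\cdot c(\xi,\xi')=c(L_g\xi,L_g\xi')+h(g,\xi)+h(g,\xi')-h(g,\xi+\xi').
\end{equation}
Evaluate the functionals of both sides on $t\otimes v\otimes v\in K_0(G\times U\times U)$. The left side gives $\chi(t)\,c(v\otimes v)=\nu_D(v)$. Let $tv\in K_1(U)$ denote the action of $t$ induced by tensoring with line bundles. Since $t$ is primitive, the first term on the right gives
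\[
c(tv\otimes v)+c(v\otimes tv),
\]
which is zero by \eqref{eq:sym}. The next two terms vanish because $\eps(v)=0$. The last gives $h(t\otimes v^2)=0$. This proves the claim.

In either degree there is therefore an additive section $s$, natural for smooth maps of manifolds. It is unique by Lemma \ref{lem:vanish} with $W$ a point. The operation $g^*s(\xi)-s(L_g\xi)$ is additive in $\xi$, so it vanishes by Lemma \ref{lem:vanish} with $W=G$. Thus $s$ commutes with all maps between product bundles.

Now let $(X,P)$ belong to $\cS$, let $\xi\in K^n(X,P)$, and choose $e\in D(X,P)$ over $\xi$. The elements $u^*e-s(u^*\xi)$ form an element of $(T^{n-1})^\sharp(X,P)$. By Theorem \ref{thm:descent} it comes from a unique $b\in T^{n-1}(X,P)$. Put $s(\xi)=e-b$. This is the only element over $\xi$ such that
\[
u^*s(\xi)=s(u^*\xi)\qquad\text{for all }u:M\to P.
\]
Additivity, naturality and uniqueness follow from this characterization.
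\end{proof}

\begin{theorem}\label{thm:unique}
Between two differential extensions $F$ and $F'$ of degree $n$ on $\cS$ there is exactly one isomorphism. If $F$ and $F'$, with their structure maps, are also functorial for connection-preserving stable isomorphisms, then this isomorphism commutes with them.
\end{theorem}

\begin{proof}
\emph{Step 1.} Form the Baer difference
\[
D(X,\cs)=\frac{\{(x,x')\in F\oplus F'\ :\ Ix=I'x',\ Rx=R'x'\}}{\{(a\eta,a'\eta)\}}.
\]
Two lifts of the same K-class have curvatures differing by some $d_H\eta$, which can be removed by adding $a'\eta$. So $D\to K^n$ is onto. Since $\ker a=\ker a'$, its kernel is $T^{n-1}$, embedded in the second coordinate. Thus $D$ fits into \eqref{eq:D}.

For each $x\in F$, a class in $D$ over $Ix$ has exactly one representative with first coordinate $x$. The formula $s(Ix)=[x,\Psi x]$ therefore matches natural additive sections $s$ with natural homomorphisms $\Psi:F\to F'$ commuting with $I$, $R$ and $a$. Any such $\Psi$ is an isomorphism by the five lemma.

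\emph{Step 2.} We show that $D$ does not depend on $\theta$ and $\omega$. By the five lemma, $D$ takes morphisms covering homotopy equivalences to isomorphisms. By patching, two twistings $\cs_0,\cs_1$ on $P$ are the ends of a twisting $\tilde\sigma$ on $P\times[0,1]$ which is constant near the ends. Restriction gives isomorphisms
\[
D(X,\cs_0)\xleftarrow{\ \cong\ }D(X\times[0,1],\tilde\sigma)\xrightarrow{\ \cong\ }D(X,\cs_1).
\]
Two such cylinders, together with the two constant ones, extend by patching to a twisting on $P\times[0,1]^2$. Hence the resulting identification is independent of $\tilde\sigma$.

Concatenating cylinders shows that these identifications are transitive. Pulling cylinders back shows that they commute with bundle maps. They induce the identity on $K^n$ and $T^{n-1}$, and any natural section commutes with them. So $D$ becomes a functor on the bundles in $\cS$, with the same natural sections. Proposition \ref{prop:split} now gives the first assertion.

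\emph{Step 3.} Under the additional hypothesis, $D$ is functorial for stable isomorphisms $\phi:\cs\to\cs'$ over $X$. The difference $\phi s(\xi)-s(\phi\xi)\in T^{n-1}(X,P')$ is natural under pull-back and additive in $\xi$. By Theorem \ref{thm:descent} it suffices to prove that it vanishes when $P'$, and hence $P$, is trivial.

In that case $\phi$ has an underlying line bundle $L_g$. Two triples $(\cs,\cs',\phi)$ with the same line bundle are the ends of a triple over $X\times[0,1]$. Indeed, one patches $\cs$, $\theta'$ and the connection on $\phi$, and these determine $\omega'$. So the difference depends only on $\xi$ and the homotopy class of $g$. It vanishes by Lemma \ref{lem:vanish}.
\end{proof}

Theorems \ref{thm:exist} and \ref{thm:unique} together prove Theorem \ref{thm:main}.

\section{Riemann-Roch theorem in differential twisted K-theory}

Let $f:X\to Y$ be a smooth fibre bundle with closed fibres of dimension $d$ and vertical tangent bundle $T^vX$. Let $f_!^K$ be the push-forward in twisted K-theory \cite{CW1}. It is compatible with base change and composition, and satisfies the projection formula. A differential refinement of it is envisaged in \cite{Fre} and is one of the axioms of \cite{KV}. We construct it for $\cK^*$, and hence by Theorem \ref{thm:unique} for every model.

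We recall the untwisted result of \cite{BS1}. A differential K-orientation $o$ of $f$ refines a $Spin^c$ structure on $T^vX$ and has a closed Todd form $\Td(o)$. Any $Spin^c$ connection determines an orientation with $\Td(o)=\hat A\wedge e^{c_1/2}$. Associated to $o$ is a homomorphism $f_!:\cK^n(X)\to\cK^{n-d}(Y)$. It is compatible with base change and composition, and satisfies $f_!(f^*y\cdot x)=y\cdot f_!(x)$ and
\begin{equation}\label{eq:RR}
\begin{gathered}
R(f_!x)=\int_{X/Y}\Td(o)\wedge R(x),\qquad I(f_!x)=f_!^K(Ix),\\
f_!\,a(\eta)=a\Bigl(\int_{X/Y}\Td(o)\wedge\eta\Bigr).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:RR1}
There is a unique system of homomorphisms
\[
f_!:\cK^n(X,f^*\cs)\longrightarrow\cK^{n-d}(Y,\cs),
\]
for all differentially K-oriented $f$ and all twistings $\cs$ on $Y$, which commutes with base change and agrees with the untwisted push-forward when $P$ is trivialized. It satisfies \eqref{eq:RR}, is compatible with composition, and is $\cK^0(Y)$-linear.
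\end{theorem}

\begin{proof}
For $u:M\to P$ let $f_M:M\times_YX\to M$ be the pulled-back fibre bundle, and let $\tilde u:M\times_YX\to f^*P$ be the induced map. The two conditions force
\[
(f_!x)_u=(f_M)_!(x_{\tilde u}).
\]
This family is natural in $M$ by base change. It satisfies the second condition of Definition \ref{def:model} by the projection formula, since $\cG_{\tilde u,\tilde u'}=f_M^*\cG_{u,u'}$. So it defines $f_!x$.

The even form $e^{-\tilde u^*\omega}$ is pulled back from $M$, so it commutes with integration over the fibres. Each asserted identity therefore holds after pull-back along every $u$. This is enough, by Theorem \ref{thm:descent} in the case of $I$ and by definition in the other cases.
\end{proof}

We next remove the $Spin^c$ hypothesis. Suppose that $T^vX$ is oriented, with a metric and a metric connection $\nabla$. Let $w_2(f)$ be its Spin bundle gerbe, with flat connection and zero curving \cite[Example 3.13]{CMW}. A $Spin^c$ structure, with a connection on its determinant line $\lambda$, identifies $w_2(f)$ with the trivial gerbe with curving $\frac12c_1(\lambda)$.

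\begin{theorem}\label{thm:RR2}
For every twisting $\cs$ on $Y$ there is a homomorphism
\[
f_!:\cK^n(X,f^*\cs+w_2(f))\longrightarrow\cK^{n-d}(Y,\cs),
\]
compatible with base change, which satisfies \eqref{eq:RR} with $\hat A(\nabla)$ in place of $\Td(o)$. In particular, as differential forms on $Y$,
\[
R(f_!x)=\int_{X/Y}\hat A(\nabla)\wedge R(x).
\]
\end{theorem}

\begin{proof}
Add one or two trivial lines to $T^vX$ to make its rank an even number $2m$. Let $p:\tilde X\to X$ be the bundle of positively oriented orthogonal complex structures on the sum. Its fibre is the flag manifold $Q=SO(2m)/U(m)$.

The vertical tangent bundle $T_p$ of $p$ is complex, and $p^*T^vX$ is stably complex. Both therefore have $Spin^c$ structures, with connections induced by $\nabla$. Let $\lambda$ be the determinant line of the second. We obtain an orientation $o$ of $fp$ with
\[
\Td(o)=p^*\hat A(\nabla)\wedge e^{c_1(\lambda)/2}\wedge\Td(T_p).
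\]
The gerbe $p^*w_2(f)$ is now trivialized. By Remark \ref{rem:stable}, $p^*x$ defines a class $x'\in\cK^n(\tilde X,(fp)^*\cs)$ with $R(x')=e^{-c_1(\lambda)/2}p^*R(x)$. Define $f_!x=(fp)_!x'$ by Theorem \ref{thm:RR1}. The degree is correct because $\dim Q$ is even.

The Dolbeault index of $Q$ is the trivial representation of $SO(2m)$, so $p_!^K(1)=1$. By the Kirillov formula, the integral of the equivariant Todd form of $Q$ is also $1$. The Chern-Weil map turns this into the identity of forms $\int_{\tilde X/X}\Td(T_p)=1$ \cite[Chapters 7 and 8]{BGV}. Hence
\[
R(f_!x)=\int_{X/Y}\hat A(\nabla)\wedge R(x)\wedge\int_{\tilde X/X}\Td(T_p)=\int_{X/Y}\hat A(\nabla)\wedge R(x).
\]
The same computation gives the formula for $a$. Finally $I(f_!x)=f_!^Kp_!^Kp^*I(x)=f_!^KI(x)$. All the choices commute with base change.
\end{proof}

\section{Applications}

\subsection{Comparison of models}

Theorem \ref{thm:unique} applies to any construction which is functorial and has the exact sequence \eqref{eq:axiom}. For individual models we rely on their authors for these properties, and we normalize forms as in Section 2. The sequence is given in both degrees in \cite{CMW} and \cite{BN}, and in degree zero for torsion twistings in \cite{Park}.

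These theories are therefore canonically isomorphic to $\cK^*(X,\cs)$, and to one another, wherever they are defined. This answers Park's question at the level of groups. For the model of \cite{GL}, the comparison is reduced to checking Definition \ref{def:ext}.

The isomorphisms also respect products.

\begin{proposition}\label{prop:prod}
There is at most one natural bi-additive product
\[
\cK^m(X,\cs)\times\cK^n(X,\check\tau)\longrightarrow\cK^{m+n}(X,\cs+\check\tau)
\]
which covers the product of twisted K-classes and the wedge product of curvatures, and satisfies $a(\eta)\,y=a(\eta\wedge R(y))$ and $x\,a(\eta)=(-1)^ma(R(x)\wedge\eta)$.
\end{proposition}

\begin{proof}
Let $P$ and $P'$ be the underlying bundles. The difference of two products is a natural bi-additive map
\[
h:K^m(X,P)\times K^n(X,P')\longrightarrow T^{m+n-1}(X,P\otimes P').
\]
The cylinders used for Theorem \ref{thm:unique} show that $h$ is independent of the connections and curvings. By naturality it suffices to prove that $h$ vanishes on external products over $X\times Y$.

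A $K$-module spectrum with finitely generated homotopy is a finite sum of shifts of $K$ and $K/k$. Hence the twisted K-homology of $X\times Y$ is spanned, modulo torsion, by external products. By Theorem \ref{thm:kho} their factors come from manifolds mapping to $P$ and $P'$. So we may assume that both bundles are trivial. Then $h$ is a functional on
\[
K_m(Z_m)\otimes K_{n-1}(Z_n)\ \oplus\ K_{m-1}(Z_m)\otimes K_n(Z_n),
\]
and Lemma \ref{lem:vanish}, applied in each variable, shows that it is zero.
\end{proof}

Such a product is constructed in \cite{BN}. Every model therefore has exactly one.

\subsection{The untwisted odd case}

The next result completes the examples of \cite[Theorem 6.2]{BS2} to a classification. It also shows that naturality under automorphisms of bundles cannot be dropped from Theorem \ref{thm:main}.

\begin{theorem}
The isomorphism classes of untwisted differential extensions of $K^1$ are in bijection with $\Hom(V,\ZZ/2)$, a countably infinite product of copies of $\ZZ/2$. Only the class of $\cK^1$ is obtained by restricting a twisted extension to the trivial twisting.
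\end{theorem}

\begin{proof}
For untwisted extensions $F$ and $F'$, let $\nu(F,F')$ be the invariant of their Baer difference given by Lemma \ref{lem:nu}. It vanishes exactly when $F\cong F'$.

A section $s_0$ corresponds to a natural bijection $\Psi:F\to F'$ commuting with $I$, $R$ and translations by the elements $a(\eta)$. Under this correspondence $c(Ix,Iy)=\Psi x+\Psi y-\Psi(x+y)$. Composing bijections gives $\nu(F,F'')=\nu(F,F')+\nu(F',F'')$. So $F\mapsto\nu(\cK^1,F)$ is injective on isomorphism classes.

Let $\nu:V\to\frac12\ZZ/\ZZ$ be a homomorphism. Choose a basis $v_i$ of $V$. Let $\phi_i:\bigwedge V\to\ZZ$ be the dual functionals, extended by zero on $\bigwedge^kV$ for $k\ne1$. The functional
\[
c(\alpha\otimes\beta)=\sum_i\phi_i(\alpha)\,\phi_i(\beta)\,\nu(v_i)
\]
defines a bi-additive operation, which is symmetric because $2\nu=0$. Following \cite{BS2}, give $\cK^1$ the new addition $x+y+c(Ix,Iy)$, keeping $I$, $R$ and $a$. The result is an extension with invariant $\nu$.

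The last assertion follows from Theorem \ref{thm:unique}, since Definition \ref{def:model} gives $\cK^1(M)$ for the trivial twisting.
\end{proof}

\end{document}
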